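# The Complete Algebra of Process Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebra of incomplete processes over symmetric monoidal categories. Types of incomplete processes are Tambara modules, which are known to form a normal duoidal category under sequential and parallel composition. We show that they compose along every finite poset, forming a dependence category. Conversely, every small dependence category embeds fully faithfully into the Tambara modules of some symmetric monoidal category, with all nonempty tensors preserved. For free closed dependence categories the embedding also preserves the unit and internal homs, which gives a full completeness theorem for higher-order processes. The duoidal axioms, by contrast, are incomplete, and no finite set of rules completes them.

## 1. Introduction

A symmetric monoidal category is a theory of processes. Its morphisms may be quantum channels, stochastic maps or programs, and its string diagrams say how these are wired together. Cutting holes in a diagram leaves an incomplete process, or *context*. Contexts model the parties to a protocol, the combs of quantum information and the lenses of functional programming.

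Earnshaw, Hefford and Román [EHR23] organized contexts into a normal produoidal category, with a tensor $\triangleleft$ for holes in sequence and a tensor $\otimes$ for holes in parallel. They proposed this as the algebra of process decomposition. Its presheaves, the *Tambara modules*, serve as types of processes, and morphisms between them serve as higher-order processes [HW24].

Whatever this algebra derives holds in every theory of processes. We ask the converse question: which algebra derives everything that holds in every theory of processes?

### 1.1 Composing Two Adaptors

Suppose that two adaptors each turn a pair of independent sessions into one session with two phases,
$$f\colon a\otimes a'\to p\triangleleft p',\qquad g\colon b\otimes b'\to q\triangleleft q'.$$
We want to run them among four other sessions $u,v,w,z$, producing a morphism
$$(u\triangleleft b')\otimes\big(v\triangleleft(a\otimes b)\triangleleft w\big)\otimes(a'\triangleleft z)\ \longrightarrow\ \big(u\otimes(v\triangleleft p)\big)\triangleleft(p'\otimes q)\triangleleft\big((q'\triangleleft w)\otimes z\big).\tag{1}$$

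Duoidal reasoning must add dependencies until the source of an adaptor appears as a subexpression. Whichever adaptor goes first, this introduces a dependency that the target forbids. Nevertheless, (1) exists over every symmetric monoidal category.

### 1.2 Reasoning with Posets

To construct (1), consider the poset generated by
$$u<g,\qquad v<f,\qquad v<g,\qquad f<w,\qquad g<w,\qquad f<z.$$
Substituting the sources of $f$ and $g$ gives a poset with more order than the source of (1). Substituting their targets gives a poset with less order than the target of (1). So we only need a tensor whose shape is this six-element poset. No expression in $\otimes$ and $\triangleleft$ has that shape, but the holes of a string diagram can.

### 1.3 The Algebra of Context

Categories with a tensor for each finite poset are the *dependence categories* of Shapiro and Spivak [SS22]. We show that Tambara modules always form one. The harder direction starts from an abstract dependence category and builds a theory of processes that realizes it. Our main result (Theorem 6.3 and Corollary 6.4) can be summarized as follows.

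> Units aside, small dependence categories are exactly the small full subcategories of Tambara modules that are closed under composition along posets.

### 1.4 Related Work

*Duoidal and dependence categories.* The duoidal structure of Tambara modules comes from [PS08, GL16, EHR23]. Román [Rom24a, Rom24b] develops the resulting theory of contexts and a diagrammatic calculus for its series-parallel algebra. Shapiro and Spivak [SS22] construct poset tensors as limits, provided that $\otimes$ and $\triangleleft$ preserve finite connected limits. In [EHR23] this is applied to presheaves on a produoidal category, under a hypothesis on coends that the authors conjecture can be largely removed. We show that contexts need no such hypothesis, while arbitrary produoidal categories do need one.

*Higher-order processes.* Wilson [Wil26] maps higher-order circuit theories into Tambara modules by a multifunctor. The closest precedent for our theorem is due to Wilson and Hefford [WH26]. They embed higher-order quantum theory into Tambara modules over quantum channels, fully faithfully and preserving $\triangleleft$ and internal homs, but only laxly preserving $\otimes$. We use the same Cayley-style formula for the functor. What is new is a base category, available for an arbitrary dependence category, over which that formula preserves the poset tensors.

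Wilson and Hefford also ask which compositional rules belong to every theory of higher-order processes. We answer this for Tambara modules with their tensors and internal homs. We do not treat the further Chu completion of [HW25].

*Pomsets and logic.* Gischer [Gis88] proved that the interchange law is complete for inequations between series-parallel pomsets, and reasoning from hypotheses is studied in [KBS+20]. Our examples show that completeness for contexts is lost once hypotheses are present. They resemble the separation of BV from pomset logic [NS23], the latter being the logic of causal consistency [SK24].

We borrow two ideas from concurrency: posets with interfaces (see [FJSZ22], where gluing is defined differently), and Milner's encoding of sequencing by a termination signal [Mil89]. Our results are analogues of relational completeness for the Lambek calculus [AM94] and of Monk's theorem for relation algebras [Mon64].

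### 1.5 Contributions

Our main contribution is the embedding theorem (Theorem 6.3), with the full completeness theorem that follows from it (Corollary 6.5).

Section 2 recalls background. Section 3 constructs the poset tensors of Tambara modules (Theorem 3.3). Sections 4 and 5 construct the theory of processes of a dependence category and prove that its processes decompose uniquely along posets (Theorem 5.4). Section 6 proves the embedding theorem and shows that its hypothesis on the unit cannot be dropped (Proposition 6.6). Section 7 characterizes the valid unit-free rules of decomposition (Theorem 7.2) and excludes a finite axiomatization (Theorem 7.3).

## 2. Dependence Categories and Tambara Modules

Composition is written in diagrammatic order, $f;g$. Posets are finite.

### 2.1 Dependence Categories

The *substitution* $P[Q_p]$ replaces each element $p$ of a poset $P$ by a possibly empty poset $Q_p$. Elements of different blocks are ordered as in $P$. A subset of a poset is *autonomous* if it is a block of a substitution, that is, if each outside element relates to all of its members in the same way.

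**Definition 2.1 (Dependence category [SS22]).** A *dependence category* is a category $\mathbb D$ with:

1. a functor $\boxtimes_P\colon\mathbb D^P\to\mathbb D$ for each poset $P$;
2. a natural *laxator* $\boxtimes_P\to\boxtimes_Q$ for each monotone bijection $P\to Q$, functorial in the bijection;
3. natural isomorphisms $\boxtimes_P(\boxtimes_{Q_p})\cong\boxtimes_{P[Q_p]}$ and $\boxtimes_1\cong\mathrm{Id}$, which are associative, unital and commute with the laxators.

The empty poset gives the unit $I$, and the two-element antichain and chain give $\otimes$ and $\triangleleft$. Restricting the definition to series-parallel posets gives the normal $\otimes$-symmetric duoidal categories, also called *physical duoidal* [SS22]. We call $\mathbb D$ *closed* if each $-\otimes X$ has a right adjoint $[X,-]$.

A functor $F$ *preserves* a class of tensors if it comes with natural isomorphisms $\boxtimes_P(FX_p)\cong F(\boxtimes_PX_p)$, for $P$ in that class, that commute with laxators and substitution.

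**Definition 2.2.** We say that *states factor* in $\mathbb D$ if the canonical map $\prod_p\mathbb D(I,X_p)\to\mathbb D(I,\boxtimes_PX_p)$ is always a bijection, including for empty $P$.

### 2.2 Tambara Modules

Let $\mathbb C$ be a small symmetric monoidal category. Its category of *lenses* $\mathcal L\mathbb C$, or one-hole contexts [Ril18], has pairs of objects as objects and
$$\mathcal L\mathbb C\big((A,B),(X,Y)\big)=\int^M\mathbb C(A,M\otimes X)\times\mathbb C(M\otimes Y,B).$$

**Definition 2.3 (Tambara module).** A *Tambara module* is a presheaf on $\mathcal L\mathbb C$. We write $\mathrm{Tamb}(\mathbb C)$ for the category of Tambara modules.

Equivalently [PS08], it is a profunctor $T(A,B)$ with a *strength* $T(A,B)\to T(A\otimes M,B\otimes M)$ that is natural in $A,B$, dinatural in $M$, associative and unital.

The category $\mathrm{Tamb}(\mathbb C)$ is closed and physical duoidal [GL16, EHR23]. Its unit is $\mathbb C(-,-)$, which is represented by $(I,I)$. The tensor $\otimes$ is Day convolution for the componentwise tensor of lenses, and
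$$(T\triangleleft U)(A,B)=\int^MT(A,M)\times U(M,B),\qquad [T,U](A,B)=\mathrm{Tamb}(\mathbb C)\big(T,U(A\otimes-,B\otimes-)\big).$$

## 3. Poset-Shaped Context

An element of $T\triangleleft U$ is a diagram in which a process of type $T$ may influence one of type $U$. In an element of $T\otimes U$, neither influences the other. The same description makes sense for any poset of permitted influences.

**Definition 3.1 ($P$-diagram).** Let $(T_p)_{p\in P}$ be Tambara modules. A *$P$-diagram* from $A$ to $B$ is a finite acyclic string diagram with input $A$, output $B$ and wires labelled by objects of $\mathbb C$. Write $\mathrm{In}_v$ and $\mathrm{Out}_v$ for the tensors of the wires entering and leaving a node $v$.

For each $p\in P$ there is one node, the *hole* $p$, labelled by an element of $T_p(\mathrm{In}_p,\mathrm{Out}_p)$. All other nodes are *pure*: they are labelled by morphisms of $\mathbb C$. The diagram is *admissible* if a path from a hole $p$ to another hole $q$ exists only when $p<q$.

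A set $K$ of nodes is *convex* if no path leaves it and returns. If a convex set contains at most one hole, it has a *value*, computed in $\mathbb C$ or by the Tambara action. The *contraction* $d/K$ replaces a nonempty such $K$ by one node labelled by that value.

**Definition 3.2 (Poset tensor).** The set $(\boxtimes_PT_p)(A,B)$ consists of the admissible $P$-diagrams from $A$ to $B$, modulo the equivalence generated by $d\sim d/K$ whenever both are admissible. Lenses act by surrounding a diagram with pure nodes and wires.

**Theorem 3.3.** *For every small symmetric monoidal category $\mathbb C$, these tensors make $\mathrm{Tamb}(\mathbb C)$ a closed dependence category extending its duoidal structure.*

*Proof.* See Appendix A. ∎

## 4. Interlude: Plans

Fix a small dependence category $\mathbb D$. We want a theory of processes in which each object of $\mathbb D$ is a type of process. Its wires will carry *plans* of the work that remains to be done. Plans on different wires synchronize through named ports.

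**Definition 4.1 (Plan).** A *plan* over a finite set $S$ of *ports* is a poset $G$ containing $S$, whose other elements, the *tasks*, are labelled by objects of $\mathbb D$. For a set $K$ of tasks, $|K|$ denotes the tensor of their labels along the induced order.

We regard an object of $\mathbb D$ as a plan with one task, and a set of ports as an antichain.

**Definition 4.2 (Merge).** A *merge* $\pi\colon G\to H$ of plans over $S$ is a monotone function that fixes ports and sends tasks to tasks, with a morphism $\pi_h\colon|\pi^{-1}h|\to|h|$ for each task $h$ of $H$. The composite of $\pi$ and $\rho$ has labels
$$|\pi^{-1}\rho^{-1}k|\longrightarrow\boxtimes_{h\in\rho^{-1}k}|\pi^{-1}h|\xrightarrow{\ \boxtimes\pi_h\ }|\rho^{-1}k|\xrightarrow{\ \rho_k\ }|k|,$$
where the first map is a laxator. By Definition 2.1, merges form a category.

A merge is an *extension*, written $G\sqsubseteq H$, if its function and labels are identities. It is a *folding* if its labels are invertible and $x<y\iff\pi x<\pi y$ whenever $\pi x\neq\pi y$. The category $\mathrm{Plan}(S)$ is obtained from the category of merges by formally inverting the foldings.

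So a morphism of plans may add order, regroup an autonomous set of tasks, and apply morphisms of $\mathbb D$ to tasks. We adjoin a terminal object $\top$, standing for deadlock, which has no morphisms to other objects. By convention $G\sqsubseteq\top$.

**Definition 4.3 (Gluing and prefixing).** The *gluing* $G\otimes H$ identifies the common ports of two plans, takes the transitive closure, and then deletes the common ports. It is $\top$ if the union has a cycle. For plans without common ports, the *prefixing* $K\triangleleft G$ places all of $K$ below all of $G$. Both operations return $\top$ on the argument $\top$.

Signals express prefixing through gluing: if $s$ is a new port, then
$$(X\triangleleft s)\otimes(s\triangleleft G)=X\triangleleft G,\qquad s\otimes(s\triangleleft G)=G.\tag{2}$$

**Lemma 4.4.**

1. *Gluing and prefixing are functors of two variables on the categories of plans.*
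2. *Let $E$ and $E'$ be built from gluing, prefixing and fixed plans, using each argument once. If $E\sqsubseteq E'$ on all arguments, then these extensions form a natural transformation.*
3. *The functor $|-|\colon\mathrm{Plan}(\varnothing)\to\mathbb D$ is an equivalence.*

*Proof.* (1) Take merges $\pi\colon G\to G'$ and $\rho\colon H\to H'$. A cycle in $G\cup H$ shortens to a cycle of common ports, so it gives a cycle in $G'\cup H'$.

If $G'\cup H'$ is acyclic, no path leaves a fibre through a common port and returns, since its image would be a cycle. Gluing therefore does not change the order on any fibre. The same functions and labels define a merge $\pi\otimes\rho$, compatibly with composition.

Every relation in $G'\cup H'$ is witnessed by a chain whose inner elements are common ports. If $\pi$ and $\rho$ are foldings, such chains lift, and so do cycles. Thus $\pi\otimes\rho$ is a folding or the identity of $\top$. The same claims are immediate for prefixing. Both functors descend because localization commutes with finite products.

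(2) On merges, $E$ and $E'$ act by the same functions and labels, so the naturality squares commute. They then commute for inverses of foldings too.

(3) On merges, $|-|$ is left adjoint to the fully faithful inclusion of one-task plans. It inverts foldings, and the unit is a folding. ∎

## 5. The Theory of Processes of a Dependence Category

Using (2) requires a signal that nobody else knows. We therefore give each wire its own supply of names.

### 5.1 Plans with Private Names

Fix an uncountable set of *names*, each with two *halves*. An *interface* is a countable set $u$ of halves that contains exactly one half of finitely many names and both halves of infinitely many. The former are its *ports* $\partial u$, and the latter are its *private names*.

**Definition 5.1.** The objects of $\mathbb C_{\mathbb D}$ are:

- pairs $(u,G)$ of an interface and a plan over $\partial u$;
- the unit $I=(\varnothing,\varnothing)$;
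- the object $\top$.

The morphisms $(u,G)\to(u,H)$ are those of $\mathrm{Plan}(\partial u)$, including when $u=\varnothing$. Each object has one morphism to $\top$, and there are no other morphisms. We set $(u,G)\otimes(v,H)=(u\cup v,G\otimes H)$ if $u\cap v=\varnothing$ and $G\otimes H\neq\top$. Every other tensor is $\top$.

However it is bracketed, a tensor of pairs differs from $\top$ exactly when their interfaces are disjoint and the union of their plans is acyclic. It is then that union with the shared ports deleted. By Lemma 4.4, the evident relabellings make $\mathbb C_{\mathbb D}$ symmetric monoidal. We take it to be small by drawing tasks from a fixed set.

For a countably infinite set $U$ of names, the *idle object* $N_U$ has all halves of $U$ as its interface, and the empty plan. Tensoring with $N_U$ on unused names changes neither plans nor their morphisms.

### 5.2 Types of Processes

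A process of type $X$ rewrites its input plan as "first $X$, then the output plan".

**Definition 5.2.** For $X\in\mathbb D$, define a Tambara module $FX$ over $\mathbb C_{\mathbb D}$ by
$$FX\big((u,G),(u,H)\big)=\mathrm{Plan}(\partial u)(G,\ X\triangleleft H).$$
The sets $FX(A,\top)$ are singletons, and all others are empty. Morphisms act by composition. The strength glues on a plan $M$ and then applies the extension $(X\triangleleft H)\otimes M\sqsubseteq X\triangleleft(H\otimes M)$.

The Tambara axioms are instances of Lemma 4.4. Morphisms of $\mathbb D$ act on the task $X$, so $F$ is a functor. The folding $H\to I\triangleleft H$ identifies $FI$ with the unit module.

**Proposition 5.3 (Evaluation).** *There are natural morphisms $\mathrm{ev}\colon\boxtimes_P(FX_p)\to F(\boxtimes_PX_p)$ commuting with laxators and substitution.*

**Theorem 5.4 (Decomposition).** *Evaluation is bijective at every pair $(A,B)\neq(I,I)$. If states factor in $\mathbb D$, it is also bijective at $(I,I)$.*

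*Proofs.* See Appendix B. ∎

The idea is to split every node of a diagram into a part that edits the plan and a part that waits for signals and runs. All the editing can then be done at the start, and what remains does not depend on the labels of the nodes.

## 6. Higher-Order Context

A higher-order process $FX\to FY$ acts on every process of type $X$. By (2), each such process is a context around the one that performs $X$ and then signals $s$. We therefore need to know what a morphism of plans can do with $X\triangleleft s$.

### 6.1 The Embedding Theorem

For $g\colon Z\otimes X\to Y$, let $m_g\colon(Z\triangleleft B)\otimes(X\triangleleft s)\to Y\triangleleft(B\otimes s)$ be the merge that sends $Z$ and $X$ to $Y$ with label $g$.

**Lemma 6.1 (Interpolation).** *Let $A,B$ be plans over $S$, and let $s\notin S$. The assignment $(f,g)\mapsto(f\otimes(X\triangleleft s));m_g$ is a bijection*
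$$\int^{Z\in\mathbb D}\mathrm{Plan}(S)(A,Z\triangleleft B)\times\mathbb D(Z\otimes X,Y)\ \cong\ \mathrm{Plan}(S+s)\big(A\otimes(X\triangleleft s),\ Y\triangleleft(B\otimes s)\big).$$

*Proof.* See Appendix C. ∎

**Proposition 6.2.** *For objects $A$ and $B\neq\top$ of $\mathbb C_{\mathbb D}$, there is a bijection*
$$\int^{Z\in\mathbb D}FZ(A,B)\times\mathbb D(Z\otimes X,Y)\ \cong\ [FX,FY](A,B)$$
*sending $z=(f,g)$ to the family $\theta_z(t)=Fg(\mathrm{ev}(f\otimes t))$.*

*Proof.* Call an interface $\alpha$ *fresh* if it has a single port $s$ and none of its names occurs in the interface of $A$ or $B$. Let $x_\alpha\in FX((\alpha,X\triangleleft s),(\alpha,s))$ be the identity.

If $A=\top$, or if $A$ and $B$ have different interfaces, then $x_\alpha$ has no possible image and both sides are empty. Otherwise, take $\theta\in[FX,FY](A,B)$. By Lemma 6.1 there is a unique $z_\alpha$ with $\theta(x_\alpha)=\theta_{z_\alpha}(x_\alpha)$. This gives injectivity.

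Now let $t\in FX((v,G),(v,H))$. Suppose that the names of $\alpha$ are private in $v$, and that $v$ has infinitely many other private names. By (2), tensoring $x_\alpha$ with the object $(v\setminus\alpha,\ s\triangleleft H)$ gives the identity element of $FX((v,X\triangleleft H),(v,H))$. Precomposing with $t$, read as a morphism $(v,G)\to(v,X\triangleleft H)$, gives $t$. Hence $\theta(t)=\theta_{z_\alpha}(t)$.

Given two fresh interfaces $\alpha,\alpha'$, apply this to $t=x_\beta$ for a sufficiently large fresh $\beta$. Uniqueness gives $z_\alpha=z_\beta=z_{\alpha'}$. Call this common element $z$.

It remains to compare $\theta$ and $\theta_z$ on an arbitrary $t\in FX(A',B')$. If $B\otimes B'=\top$, there is only one possible image. If $B'=I$, we may replace $t$ by $t\otimes N_U$ for unused names $U$, since this operation is injective. In the remaining case, the private names of $B'$ supply a fresh $\alpha$ as above. ∎

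**Theorem 6.3 (Embedding).** *Let $\mathbb D$ be a small dependence category.*

1. *The functor $F\colon\mathbb D\to\mathrm{Tamb}(\mathbb C_{\mathbb D})$ is fully faithful.*
2. *It preserves the unit and every internal hom that exists in $\mathbb D$.*
3. *Its comparison maps for poset tensors are bijective at every pair of objects other than $(I,I)$.*
4. *If states factor in $\mathbb D$, then $F$ preserves all poset tensors.*

*Proof.* Parts 3 and 4 are Proposition 5.3 and Theorem 5.4, and the unit was treated after Definition 5.2.

Put $A=B=I$ in Proposition 6.2. Since $FZ(I,I)\cong\mathbb D(I,Z)$, the Yoneda lemma reduces that bijection to the action of $F$ on $\mathbb D(X,Y)$. This proves part 1.

If $[X,Y]$ exists, the Yoneda lemma instead reduces the bijection to the canonical map $F[X,Y](A,B)\to[FX,FY](A,B)$. For $B=\top$, both sides are singletons. ∎

**Corollary 6.4 (Representation).** *Every small dependence category embeds fully faithfully into Tambara modules, preserving all nonempty tensors. A small physical duoidal category has such an embedding, preserving its nonempty series-parallel tensors, if and only if it has one into a dependence category.*

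*Proof.* Form $\mathbb D_+$ by adding an isolated object as a new unit. A tensor in $\mathbb D_+$ discards the entries equal to this object, and returns it if nothing remains. States factor in $\mathbb D_+$, and the inclusion of $\mathbb D$ preserves nonempty tensors. Apply Theorem 6.3 to $\mathbb D_+$.

In the second claim, necessity is Theorem 3.3. For sufficiency, apply the first claim to the small full subcategory obtained by closing the image under poset tensors. ∎

### 6.2 Full Completeness

A *type* is an expression built from variables by poset tensors and internal homs. Types are the objects of the free closed dependence category $\mathbb E$ on the variables. This category exists because the structure is essentially algebraic.

**Corollary 6.5 (Full completeness).** *There is a single symmetric monoidal category $\mathbb C$, with a Tambara module for each variable, whose interpretation functor $\mathbb E\to\mathrm{Tamb}(\mathbb C)$ is fully faithful.*

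*Consequently, a morphism between two types exists in every Tambara interpretation exactly when it exists in $\mathbb E$. Two morphisms of $\mathbb E$ agree in every such interpretation exactly when they are equal.*

*Proof.* By Theorems 3.3 and 6.3, it suffices to show that states factor in $\mathbb E$. We use the Freyd cover [LS86].

Triples $(S,X,\varphi\colon S\to\mathbb E(I,X))$, with $S$ a set, form a closed dependence category. Its morphisms are commuting squares. Its tensors are $(\prod_pS_p,\boxtimes_PX_p)$. Its internal homs pair the set of morphisms between two triples with $[X,Y]$. The projection to $\mathbb E$ strictly preserves this structure, so by freeness it has a strict section $X\mapsto(S_X,X,\varphi_X)$.

Since $S_I$ is a singleton, the section turns each state of $X$ into an element of $S_X$. This gives a section of $\varphi_X$, and both maps commute with tensors. Therefore $\prod_p\mathbb E(I,X_p)\to\mathbb E(I,\boxtimes_PX_p)$ is a retract of the identity $\prod_pS_{X_p}=S_{\boxtimes_PX_p}$. A retract of a bijection is a bijection. ∎

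### 6.3 The Exception at the Unit

The hypothesis on states reflects a property of string diagrams. Two copies of a closed diagram can exchange their wires.

**Proposition 6.6.** *Some small dependence category has no full functor into Tambara modules that preserves all poset tensors, including the unit.*

*Proof.* Take posets labelled by $u,y,z,w$. Preorder them by adding order and by inserting autonomous copies of the diamond $u\triangleleft(y\otimes z)\triangleleft w$. Substitution makes this a dependence category. Every nonempty poset that receives a morphism from $I$ contains a $u$ below both a $y$ and a $z$ that are below a common $w$.

Let $\Theta$ be the poset generated by $u_i<y_i<w_i$ and $u_i<z_i<w_{1-i}$, for $i=0,1$. It has no such configuration, so there is no morphism $I\to\Theta$.

A functor $F$ as in the statement sends the state of the diamond to a closed diagram. That diagram has a representative with labels in $Fu(I,A\otimes A')$, $Fy(A,B)$, $Fz(A',B')$ and $Fw(B\otimes B',I)$. Take two copies and exchange the targets of their $B'$ wires. The result is an admissible $\Theta$-diagram from $I$ to $I$, hence a morphism $FI\to F\Theta$. This contradicts fullness. ∎

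## 7. Rules of Process Decomposition

We return to expressions in $\otimes$, $\triangleleft$ and $I$, which denote series-parallel posets labelled by variables.

**Definition 7.1 (Rule).** A *rule* consists of finitely many hypotheses $E_i\to E_i'$ and a conclusion $E\to E'$ between expressions. It *holds* in a physical duoidal category if every assignment of objects that admits morphisms for all hypotheses admits one for the conclusion. It is *valid* if it holds in every $\mathrm{Tamb}(\mathbb C)$, and *positive* if none of its expressions denotes the empty poset.

A *derivation* of a positive rule is a sequence of arbitrary labelled posets from $E$ to $E'$. Each step adds order or replaces an autonomous copy of some $E_i$ by $E_i'$.

**Theorem 7.2.** *A positive rule is valid if and only if it has a derivation.*

*Proof.* Each step can be performed in any dependence category, so derivable rules are valid by Theorem 3.3.

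Conversely, labelled posets, preordered by derivations from the hypotheses, form a dependence category. Embed it by Corollary 6.4 and assign to each variable its image. The hypotheses have morphisms, so validity gives one for the conclusion. Fullness turns it into a derivation. ∎

The intermediate posets cannot be kept series-parallel, or even of bounded complexity.

**Theorem 7.3.** *The valid rule of Section 1.1 fails in some small physical duoidal category. Moreover, for every finite set of valid rules, there is a small physical duoidal preorder in which they all hold and some positive valid rule fails.*

*Proof.* See Appendix D. ∎

Preorders satisfy all equations between parallel morphisms, so additional coherence equations cannot close this gap.

**Corollary 7.4.** *There is a normal symmetric produoidal category whose duoidal category of presheaves does not extend to a dependence category.*

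*Proof.* Take the first category of Theorem 7.3, with its representable produoidal structure. The Yoneda embedding is fully faithful and preserves both tensors. If the presheaves formed a dependence category, the rule would hold for them, and hence in the original category. ∎

## 8. Conclusions

Sequential and parallel composition are the two smallest nontrivial cases of composition along a poset. Their laws do not suffice even for statements that mention only these two operations. Once all posets are admitted, nothing further is needed: apart from the behaviour of closed processes, every small model of the axioms consists of types of processes, and the free higher-order model is realized exactly.

### 8.1 Further Work

**Closed processes.** Factoring of states is sufficient for an embedding that preserves the unit together with all tensors. We do not have a necessary and sufficient condition. Any such condition must account for the exchange of wires in Proposition 6.6.

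**Duality.** The Chu completion of [HW25] uses pullbacks of internal homs. An embedding that also preserved those pullbacks would extend our method to it.

**Planar contexts.** Without symmetry, holes are also ordered from left to right. The corresponding representation problem remains open here.

## Appendix A. Poset-Shaped Context

*Proof of Theorem 3.3.*

**Values.** For a Tambara module $T$, the sets $\mathbb C(A,B)+T(A,B)+\{\infty\}$ are the hom-sets of a symmetric monoidal category. Here $\infty$ is absorbing, and it is the composite and the tensor of any two elements of $T$. The remaining axioms are the Tambara axioms.

By [JS91], diagrams with at most one hole therefore have values that are invariant under contraction. Contracting everything gives $\boxtimes_\varnothing\cong\mathbb C(-,-)$ and $\boxtimes_1T\cong T$.

Contractions and their inverses let us insert identity nodes, bundle parallel wires, and add wires labelled $I$, as long as the result is admissible. For the last operation, split off two identity nodes on $I$ joined by a wire, and contract them into the intended endpoints. We use these operations without comment.

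**Structure maps.** An admissible diagram stays admissible when order is added, which gives the laxators.

Substituting admissible $Q_p$-diagrams into the holes of an admissible $P$-diagram gives an admissible $P[Q_p]$-diagram. A contraction inside a hole, or among outer pure nodes, remains a contraction. Contracting outer nodes into a hole moves them into the inner diagram, by the definition of the lens action. So substitution is well defined on classes. It is associative and unital and commutes with laxators, because substitution of graphs has these properties.

It remains to show that substitution is invertible. By associativity, we may substitute one poset $Q$ at one element $p$.

If $Q$ is empty, substitution makes the hole $p$ pure. The inverse adds an isolated hole labelled $\mathrm{id}_I$. One composite is the identity by contracting the pure node back into that hole. The other is the identity because it only adds an isolated identity node.

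Suppose $Q$ is nonempty, and let $d$ be an admissible $P[Q]$-diagram. A *block* is a convex set $K$, with exactly $Q$ as its holes, whose collapse $d/K$ is admissible for $P$.

The convex hull $K_0$ of $Q$ is the least block. It contains no other hole because $Q$ is autonomous. A path from a hole $r$ into $K_0$ continues to a hole of $Q$, so $r<p$; the dual statement also holds. Transitivity then shows that $d/K_0$ is admissible.

For a block $K$, label the hole $p$ of $d/K$ by the class of the restriction $d|_K$. The resulting class $\Psi(d)$ does not depend on $K$, since this diagram is a contraction of the one for $K_0$.

Let $d'=d/L$ be an admissible contraction. Choose a block $K'$ of $d'$, and let $K$ be its preimage, which is a block of $d$. There are two cases.

- If $L\subseteq K$, the outer diagrams agree and the inner ones differ by a contraction.
- If $L\cap K=\varnothing$, the inner diagrams agree and the outer ones differ by a contraction.

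So $\Psi$ is well defined on classes. Substituting into $\Psi(d)$ gives $d$. Conversely, the nodes of a substituted diagram form a block. Hence $\Psi$ is inverse to substitution.

**The binary tensors.** For the chain $1<2$, cut a diagram after a down-closed set of nodes containing hole $1$ but not hole $2$. This gives an element of $T_1\triangleleft T_2$. There is a least such set, and enlarging it slides pure nodes across the coend. Such sets also pull back along contractions. Cutting is therefore well defined, and it is inverse to connecting two holes in sequence.

For the antichain, the two holes form a convex set with no wire between them. The rest of the diagram is a lens around this pair, so we obtain an element of $T_1\otimes T_2$. Contracting pure nodes leaves that lens unchanged. An admissible contraction into one hole moves a lens onto the corresponding factor, which is the coend relation of Day convolution. This construction is inverse to placing two holes side by side in a lens.

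Under these identifications, the duoidal structure maps only regroup the nodes of a diagram. They are thus the laxators and substitution maps. Closure is that of Day convolution. ∎

## Appendix B. Evaluation and Decomposition

There is no process from $\top$ to any other object. So, in a diagram with output $B\neq\top$, no wire, node boundary or cut has tensor $\top$. Each node $v$ conserves interfaces and is labelled by a morphism of plans
$$f_v\colon\mathrm{In}_v\to X_v\triangleleft\mathrm{Out}_v,$$
where $X_v$ is the task $X_p$ at the hole $p$ and is empty at a pure node. We write $H_w$ for the plan on a wire $w$, and $H$ for the plan of $B$. We regard $P$ as a plan with labels $X_p$.

### B.1 Proof of Proposition 5.3

For output $\top$ there is only one possible value. Otherwise, let $N$ be a down-closed set of nodes of a diagram $d$.

Let $K_N$ have a task for each hole in $N$ and a new port $b_w$ for each wire in the cut after $N$, ordered by the paths of $d$. Set
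$$G_N=K_N\otimes\bigotimes_w(b_w\triangleleft H_w).$$
This is the plan on the cut, with each completed task placed below the wires that it can influence.

Let $v$ be a minimal node outside $N$. Define a functor $\kappa_v$ by the same formula, with the factors for the wires entering $v$ replaced by one factor $b_v\triangleleft(-)$. The port $b_v$ lies above the holes preceding $v$. We obtain a step
$$G_N\ \sqsubseteq\ \kappa_v(\mathrm{In}_v)\xrightarrow{\ \kappa_v(f_v)\ }\kappa_v(X_v\triangleleft\mathrm{Out}_v)=G_{N\cup\{v\}}.$$

The plan $G_\varnothing$ is that of $A$, and the last plan extends to $P\triangleleft H$. Define $\mathrm{ev}(d)$ by composing all the steps, this extension, and the folding $P\triangleleft H\to|P|\triangleleft H$.

**Independence of order.** Two orders of processing differ by exchanges of consecutive independent nodes $v,v'$. Define $\kappa(-,-)$ as above, with one factor for each of them. By Lemma 4.4, both orders give the extension $G_N\sqsubseteq\kappa(\mathrm{In}_v,\mathrm{In}_{v'})$ followed by $\kappa(f_v,f_{v'})$.

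**Collapsing.** The construction makes sense when $X_v$ is any plan without ports. Suppose a convex set $K$ is collapsed admissibly to one node, labelled by the evaluation of $d|_K$ before the final folding. Process the nodes of $K$ consecutively.

Before and after $K$, the plan $G_N$ of $d$ extends to the corresponding plan of $d/K$. During $K$, it extends to $\kappa_K$ applied to the plan $G_{N\cap K}$ of $d|_K$. On both sides, each step is an extension followed by the same $f_v$ in a context. The resulting squares commute by Lemma 4.4(2), so the evaluations agree.

If $K$ has at most one hole, its evaluation is its value. Indeed, after the hole we can extend each $G_N$ by placing the task below the whole cut. The steps then become exactly the Tambara actions of Definition 5.2.

Invariance under collapsing now shows that evaluation respects contraction, lens actions and substitution. It commutes with laxators because these affect only the final extension. It is natural because a morphism acting on a task of $K_N$ commutes with all later steps. ∎

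### B.2 Proof of Theorem 5.4

**Degenerate cases.** Let $B=\top$, and let the output leave a pure node $z$ with no other outputs. A node with an output $\top$ has exactly one possible label. For each hole, split off from $z$ a pure node $I\to\top\otimes\top$ and contract it into the hole.

Each hole now splits into two nodes: a hole $I\to\top$ wired only to $z$, and a pure node carrying all its other wires. Contracting all pure nodes gives a diagram independent of the original one. So both sides are singletons.

Let $B\neq\top$. If $A=\top$, or if the interfaces differ, both sides are empty.

If $A=B=I$, every wire is labelled $I$. When states factor, every pure node is an identity, so every diagram is equivalent to a family of isolated holes. Thus $\prod_p\mathbb D(I,X_p)$ surjects onto the source of evaluation. Its composite with evaluation is the bijection of Definition 2.2, so evaluation is bijective.

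We may now assume that $A$ and $B=(u,H)$ share a nonempty interface. Let $d,d'$ be admissible diagrams with the same evaluation.

**Step 1: a common graph.** Arrange that each diagram starts at a pure node whose only input is $A$, and ends at a pure node whose only output is $B$. Take the union of the two graphs along these nodes and the holes. Add a wire $p\to q$ for each $p<q$, and a wire from each hole to the last node.

A path between holes splits, at holes, into paths of the original graphs and added wires. So the resulting graph $\Gamma$ is acyclic and induces exactly the order $P$. By labelling missing wires with $I$ and missing nodes with identities, we may assume that $d$ and $d'$ both have graph $\Gamma$.

**Step 2: spare names.** Only finitely many names are ports of a wire in $d$ or $d'$. Every other private name of $u$ follows one path from input to output in each diagram. There are finitely many pairs of paths, so infinitely many names follow the same pair. Let $U$ be an infinite subset of these names that omits infinitely many of them.

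Deleting $U$ from all interfaces gives diagrams $d_0,d_0'$ with the same plans and labels. Contracting an idle wire along the relevant path shows that
$$d\sim d_0\otimes N_U,\qquad d'\sim d_0'\otimes N_U.$$

Partition $U$ into infinite sets $U_w$, one for each wire $w$ of $\Gamma$ other than the input, and put $N_w=N_{U_w}$. Choose $s_w\in U_w$. Divide the halves of $U_w$ into two interfaces $\alpha_w,\beta_w$, each with the single port $s_w$.

**Step 3: separating planning from running.** Let $(u_w,H_w)$ label $w$ in $d_0$. Define
$$\sigma_w=(\alpha_w,s_w),\qquad W_w=(\beta_w\cup u_w,\ s_w\triangleleft H_w).$$
By (2), $\sigma_w\otimes W_w=(u_w,H_w)\otimes N_w$. The input wire has no signal: for it, put $\sigma_w=N_w=I$ and $W_w=(u_w,H_w)$.

For a node $v$, let $S^-_v$ and $S^+_v$ be the signals of its incoming and outgoing wires. Define
$$\tau_v=\Big(\bigcup_{\rm in}\beta_w\cup\bigcup_{\rm out}\alpha_w,\ \ S^-_v\triangleleft X_v\triangleleft S^+_v\Big).$$
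We replace $v$ by two nodes joined along $\tau_v$:
$$\mathrm{plan}_v\colon\ \bigotimes_{\rm in}W_w\otimes\bigotimes_{\rm out}N_w\ \to\ \tau_v\otimes\bigotimes_{\rm out}W_w,$$
$$\mathrm{run}_v\colon\ \bigotimes_{\rm in}\sigma_w\otimes\tau_v\ \to\ \bigotimes_{\rm out}\sigma_w\otimes\bigotimes_{\rm in}N_w.$$
Both conserve interfaces. The first is pure, with label
$$\bigotimes_{\rm in}(s_w\triangleleft H_w)\ \sqsubseteq\ S^-_v\triangleleft\mathrm{In}_v\xrightarrow{\ S^-_v\triangleleft f_v\ }S^-_v\triangleleft X_v\triangleleft\mathrm{Out}_v.$$
The second is a hole exactly when $v$ is. Its source plan is $X_v\triangleleft S^+_v$, its target plan is $S^+_v$, and its label is the identity of $X_v\triangleleft S_v^+$.

Connect these nodes along the wires $W_w$ and $\sigma_w$. Add an initial pure node that splits all the $N_w$ off $A$. Add a final pure node that reassembles $B$ from $\sigma_o$, $W_o$ and the used $N_w$, where $o$ is the output wire. Both new nodes are identities on plans. The resulting diagram $\widehat d$ is admissible, since its paths between holes are those of $\Gamma$.

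Contract each pair $\mathrm{plan}_v,\mathrm{run}_v$. Gluing the incoming signals onto the first label deletes $S^-_v$ and leaves $f_v$. Gluing the outgoing $W_w$ onto the second gives the identity of $X_v\triangleleft\mathrm{Out}_v$. The pair therefore has value $f_v$, tensored with idle wires. We obtain $d_0$ with idle wires passing through its nodes, so $\widehat d\sim d_0\otimes N_U\sim d$.

**Step 4: the normal form.** The initial node and the nodes $\mathrm{plan}_v$ form a down-closed set of pure nodes. Contracting this set instead gives $d\sim c;e$, where
$$c\colon A\to W_o\otimes\bigotimes_v\tau_v=(u,\ P\triangleleft H).$$
The equality holds because $\Gamma$ induces $P$ and every hole precedes the output.

The remaining diagram $e$ depends only on $\Gamma$, the chosen names, the objects $X_p$ and $B$. Hence also $d'\sim c';e$, with the same $e$.

All labels of $e$ are identities, so all steps of its evaluation are extensions. Thus $\mathrm{ev}(e)$ is the folding $P\triangleleft H\to|P|\triangleleft H$, which is invertible. From $c;\mathrm{ev}(e)=c';\mathrm{ev}(e)$ we obtain $c=c'$, so $d\sim d'$.

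For surjectivity, construct $e$ from any graph of the form in Step 1 and any infinite, coinfinite set of private names. An element $\varphi\in F(\boxtimes_PX_p)(A,B)$ is the evaluation of $c;e$ with $c=\varphi;\mathrm{ev}(e)^{-1}$. ∎

## Appendix C. Interpolation

*Proof of Lemma 6.1.* Write $\chi$ for the map in the statement, and $A_X=A\otimes(X\triangleleft s)$. We show that all operations on tasks below $s$ can be postponed until the end.

Call a plan over $S+s$ *good* if no port lies below $s$. Merges only enlarge the order on ports, and foldings leave it unchanged. So a zigzag of merges and reversed foldings that ends at a good plan consists of good plans. We may therefore work in the localization of the category of good plans.

A *past* of a plan $R$ is a plan $L*R$ obtained by adding a down-closed set $L$ of new tasks, without changing the order on $R$. Merges of pasts are the merges that are the identity on $R$ and send new tasks to new tasks. Let $\mathrm{Past}(R)$ be their localization at foldings.

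We write $L\otimes X$ for the past with an additional isolated task $X$. We write $L*_sR$ for $L*R$ with a maximal port $s$ above exactly $L$. These constructions preserve foldings, so they descend to the localizations.

For a good plan $G$, let $L_G$ be the tasks below $s$, and let $R_G$ be the remaining elements other than $s$. Then $L_G$ is a past of $R_G$. Define
$$\Phi(G)=\int^{L\in\mathrm{Past}(R_G)}\mathrm{Plan}(S)(A,L*R_G)\times\mathrm{Past}(R_G)(L\otimes X,L_G).$$

**Step 1: $\Phi$ is a functor on merges.** A merge $\pi\colon G\to H$ sends $L_G$ into $L_H$. Divide $R_G$ into the down-closed set of tasks $R_0$ sent into $L_H$, and its complement $R_1=\pi^{-1}R_H$.

For a past $L$ of $R_G$, let $\pi_!L$ be $L\cup R_0$, ordered as in $L*R_G$. Make it a past of $R_H$ by putting $x<r$ whenever $x<r'$ for some $r'\in R_1$ with $\pi r'\leq r$. The functor $\pi_!$ preserves foldings and commutes with $-\otimes X$. There are merges
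$$a_L\colon L*R_G\to\pi_!L*R_H,\qquad b\colon\pi_!L_G\to L_H.$$
The first applies $\pi$ on $R_1$ and is natural in $L$. The second applies $\pi$ on $\pi^{-1}L_H$. Define
$$\Phi(\pi)(f,g)=(f;a_L,\ \ \pi_!g;b).$$
Naturality of $a$ makes this well defined, and identities are preserved.

For a further merge $\rho$, there is a natural merge $\gamma\colon(\pi;\rho)_!L\to\rho_!\pi_!L$. It applies $\pi$ to the elements that first move below $s$ under $\rho$, and it commutes with $-\otimes X$. Comparing functions and labels gives
$$a^\pi;a^\rho=a^{\pi;\rho};\gamma,\qquad b^{\pi;\rho}=\gamma;\rho_!b^\pi;b^\rho.$$
Sliding $\gamma$ across the coend proves $\Phi(\pi;\rho)=\Phi(\pi);\Phi(\rho)$.

**Step 2: $\Phi$ inverts foldings.** If $\pi$ is a folding, then $R_0$ is empty. For a past $L'$ of $R_H$, let $\pi^*L'$ have the same tasks, with $x<r$ exactly when $x<\pi r$.

On merges, $\pi_!\dashv\pi^*$, with unit $\eta$ and counit $\varepsilon$ given by extensions. Both functors preserve foldings and commute with $-\otimes X$, so the adjunction descends. The transpose $\bar b\colon L_G\to\pi^*L_H$ of $b$ is a folding. So is the natural merge $c\colon\pi^*L'*R_G\to L'*R_H$. Define
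$$\Phi(H)\to\Phi(G),\qquad(f,g)\mapsto(f;c^{-1},\ \ \pi^*g;\bar b^{-1}).$$

We have $a_L=\eta;c$ and $\bar b=\eta;\pi^*b$, so sliding $\eta$ shows that the composite on $\Phi(G)$ is the identity. We have $c=a_{\pi^*L'};\varepsilon$ and $b=\pi_!\bar b;\varepsilon$, so sliding $\varepsilon$ does the same on $\Phi(H)$.

Hence $\Phi$ is a functor on the localization. The empty past gives an element $(\mathrm{id}_A,\mathrm{id}_X)\in\Phi(A_X)$. Acting on this element defines a natural map
$$\theta\colon\mathrm{Plan}(S+s)(A_X,G)\to\Phi(G).$$

**Step 3: a retraction.** Let $\omega(f,g)$ be the composite
$$A_X\xrightarrow{\ f\otimes(X\triangleleft s)\ }(L*R_G)\otimes(X\triangleleft s)\ \sqsubseteq\ (L\otimes X)*_sR_G\xrightarrow{\ g\ }L_G*_sR_G\ \sqsubseteq\ G.$$
The first extension is natural in $L$, so $\omega$ is well defined on the coend.

It is also natural in $G$. Indeed, $a_L$ extends to a natural merge $a^s_L\colon L*_sR_G\to\pi_!L*_sR_H$, which can be moved past the first extension and past $g$. What remains is the equality of merges
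$$a^s_{L_G};b;(\sqsubseteq)=(\sqsubseteq);\pi\ \colon\ L_G*_sR_G\to H.$$
Both sides have the function and labels of $\pi$.

Since $\omega(\mathrm{id},\mathrm{id})=\mathrm{id}$, the Yoneda lemma gives $\theta;\omega=\mathrm{id}$. In particular, $\omega$ is surjective.

**Step 4: the target plan.** Put $G=Y\triangleleft(B\otimes s)$. Write $Z^\sharp$ for the past $Z\triangleleft B$ of $B$, so that $R_G=B$ and $L_G=Y^\sharp$.

The functor $L\mapsto|L|$ is left adjoint to $Z\mapsto Z^\sharp$ on merges, and it inverts foldings. The adjunction therefore descends to $\mathrm{Past}(B)$. By this adjunction and the Yoneda lemma,
$$\Phi(G)\cong\int^L\mathrm{Plan}(S)(A,L*B)\times\mathbb D(|L|\otimes X,Y)\cong\int^Z\mathrm{Plan}(S)(A,Z\triangleleft B)\times\mathbb D(Z\otimes X,Y).$$
Let $j$ be the inverse of this bijection; it takes $L=Z^\sharp$. By construction $\chi=j;\omega$, so $\chi$ is surjective.

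Finally, the map $f\mapsto(f,\mathrm{id}_X)$ from $\mathrm{Plan}(S)(A,A')$ to $\Phi(A'_X)$ is natural for merges of $A'$, hence for all morphisms. Thus $\theta(f\otimes(X\triangleleft s))=(f,\mathrm{id}_X)$.

For the merge $m_g$ we have $R_0=\{Z\}$, $a_\varnothing=\mathrm{id}$ and $b=g$. So $\Phi(m_g)(f,\mathrm{id}_X)=j(f,g)$. Therefore $\chi;\theta=j$, and $\chi$ is injective. ∎

## Appendix D. Rules

*Proof of Theorem 7.3.*

**Posets of bounded complexity.** For $k\geq2$, let $\mathcal K_k$ be the closure under substitution of the posets with at most $k$ elements. It is closed under induced subposets, and $\mathcal K_2$ consists of the series-parallel posets.

Call a poset *prime* if it has no proper autonomous subset with two or more elements. A prime member of $\mathcal K_k$ has at most $k$ elements, since its outermost nontrivial substitution must have singleton blocks.

For a positive rule $R$, let $\mathbb M_k(R)$ consist of the posets in $\mathcal K_k$ labelled by the variables of $R$. Preorder them by derivations from the hypotheses of $R$ that stay in $\mathcal K_k$. This is a physical duoidal preorder, in which the empty poset is comparable only with itself.

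Any positive rule with a derivation inside $\mathcal K_k$ holds in $\mathbb M_k(R)$. To see this, substitute the assigned posets into its derivation, and replace each use of a hypothesis by the derivation that witnesses it. Closure under substitution keeps every poset in $\mathcal K_k$.

**Persistence of order.** In the rules below, each variable occurs at most once in the source of the conclusion, and outputs of hypotheses are never inputs. Each hypothesis must be used exactly once.

The *descendants* of a source variable are the outputs of the hypothesis that consumes it, or the variable itself if there is none. Suppose $y<z$ at some stage of a derivation, where $y,z$ are source variables that are not inputs of the same hypothesis. Replacing autonomous subsets preserves relations with outside elements. So, in the target, every descendant of $y$ lies below every descendant of $z$.

**The rule of Section 1.1.** Section 1.2 gives a derivation, so this rule is valid. Consider any derivation, just before its first use of a hypothesis.

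If that hypothesis is $f$, then $\{a,a'\}$ is autonomous. We have $a<w$, $b<w$ and $a<z$, and persistence excludes every other relation among $a,b,w,z$.

If it is $g$, we have $v<a$, $v<b$ and $u<b$, and persistence excludes every other relation among $u,v,a,b$.

Either way there is an induced four-element zigzag, which is prime. So the rule fails in its own $\mathbb M_2$.

**A family of rules.** Let $m\geq2$, and let $i,j$ range over $1,\dots,m$. The rule $R_m$ has hypotheses
$$x_{j0}\otimes\bigotimes_ix_{ji}\to x_j'\triangleleft x_j'',\qquad a_{i0}\otimes\bigotimes_ja_{ij}\to a_i'\triangleleft a_i''.$$
Its conclusion has source
$$\bigotimes_i\Big(\big(a_{i0}\otimes\bigotimes_jx_{ji}\big)\triangleleft d_i\Big)\ \otimes\ \bigotimes_j\Big(e_j\triangleleft\big(x_{j0}\otimes\bigotimes_ia_{ij}\big)\Big)$$
and target
$$\Big(\bigotimes_j(e_j\triangleleft x_j')\Big)\triangleleft\Big(\bigotimes_jx_j''\otimes\bigotimes_ia_i'\Big)\triangleleft\Big(\bigotimes_i(a_i''\triangleleft d_i)\Big).$$

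Consider the poset generated by $x_j<d_i$, $a_i<d_i$, $e_j<a_i$ and $e_j<x_j$, for all $i,j$. Substituting the inputs of the hypotheses for $x_j$ and $a_i$ gives an extension of the source. Substituting their outputs gives a poset that extends to the target. So $R_m$ is derivable, and hence valid.

Now consider the first use of a hypothesis in any derivation of $R_m$. The rule is invariant under reversing the order while exchanging $x$ with $a$, $d$ with $e$, and single with double primes. We may thus assume that the first hypothesis is the one for some $x_j$.

Its inputs are autonomous, so $x_{j0}<d_i$ for every $i$. Also $a_{i0}<d_i$. Persistence excludes every other relation among the $2m+1$ elements $x_{j0},a_{i0},d_i$. Indeed, in the target each $d_i$ is maximal, $a_i''$ lies only below $d_i$, and $x_j''\not<a_i'$.

This induced subposet is prime. Its comparability graph is a tree with centre $x_{j0}$ and $m$ legs of length two. A proper autonomous subset with two or more elements would have a common outside neighbour. A tree has no triangles or squares, so those elements would be leaves attached to that neighbour. Here no two leaves share a neighbour.

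Hence $R_m$ fails in $\mathbb M_k(R_m)$ whenever $2m+1>k$.

**Finite sets of rules.** Given finitely many valid rules, form all rules obtained by setting some of their variables to $I$. These are valid and finite in number. To check the original rules in $\mathbb M_k(R_m)$, it suffices to check these at assignments of nonempty posets.

A rule having a hypothesis with exactly one empty side holds vacuously at such assignments. Hypotheses with two empty sides can be dropped, and a conclusion with two empty sides is trivial.

None of the remaining rules has a conclusion with exactly one empty side. For let $\mathbf 1$ be the terminal dependence category, and embed $\mathbf 1_+$ by Theorem 6.3. Assigning the non-unit object to every variable would refute such a rule.

We are left with finitely many positive valid rules. By Theorem 7.2, each has a derivation. Choose $k\geq2$ bounding the size of all posets in these derivations, and then $m\geq2$ with $2m+1>k$. All the given rules hold in $\mathbb M_k(R_m)$, while the valid rule $R_m$ fails. ∎
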